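\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vg}{{\tt{g}}}

\numberwithin{equation}{section}

\title[Hyper-Reinhardt Rigidity]{A Short Proof of Rigidity for Hyper-Reinhardt Free Spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{47L25, 32H02 (Primary); 52A05, 46L07 (Secondary)}
\keywords{free spectrahedron, free automorphism, Reinhardt domain, free power series}

\begin{document}

\begin{abstract}
McCullough's theorem on the automorphisms of hyper-Reinhardt free spectrahedra is deduced from one $3\times 3$ block matrix inequality and Cartan's uniqueness theorem.
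\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prologue}
McCullough \cite{M} proved that a hyper-Reinhardt free spectrahedron has only the obvious automorphisms unless it splits along its coordinates. This note gives a short proof of the full theorem. The key observation is that all nonconstant words in a coordinate of an automorphism begin and end with one and the same letter. Together with Cartan's uniqueness theorem, this forces any coordinate that vanishes at the origin to be a multiple of a single variable. The question of whether the origin can move then reduces to iterating one M\"obius map of the disc.

After fixing terminology, we state the theorem and compare the argument with earlier work.

\subsection{Free spectrahedra}
Let $\vg$ be a positive integer and let $A=(A_1,\dots,A_\vg)$ be a tuple of $d\times d$ matrices. For $X\in M_n(\C)^\vg$, put
\[
 \Lambda(X)=\sum_{j=1}^\vg A_j\otimes X_j,\qquad
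 L(X)=I+\Lambda(X)+\Lambda(X)^*.
\]
The \emph{free spectrahedron} $\fP=\fP_A$ is the sequence of open convex sets
\[
 \fP[n]=\{X\in M_n(\C)^\vg: L(X)\succ 0\},\qquad n\ge1.
\]
We write $\D$ for the open unit disc, $\T$ for its boundary, and $E_{s,t}=e_se_t^*$ for matrix units. The standard basis of $\C^\vg$ is $\delta_1,\dots,\delta_\vg$, and $\delta_kT$ is the tuple with the matrix $T$ in position $k$ and $0$ elsewhere. For $J\subseteq\{1,\dots,\vg\}$, the tuple $X|_J$ is obtained from $X$ by setting the entries outside $J$ equal to $0$.

\subsection{Free maps}
A \emph{free analytic map} $\varphi:\fP\to\fP$ consists of analytic maps $\fP[n]\to\fP[n]$ satisfying
\[
 \varphi(X\oplus Y)=\varphi(X)\oplus\varphi(Y),\qquad
 \varphi(U^*XU)=U^*\varphi(X)U
\]
for $X,Y\in\fP$ and unitary $U$, the operations being performed in each coordinate. It is an \emph{automorphism} if it has a free analytic inverse. Its coordinates are denoted $\varphi_1,\dots,\varphi_\vg$.

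\subsection{Hyper-Reinhardt free spectrahedra}
From now on $\C^d=\C^{d_1}\oplus\dots\oplus\C^{d_{\vg+1}}$, and the only nonzero block of $A_j$ is a matrix $C_j$ of norm one in position $(j,j+1)$. Following \cite{M}, the resulting $\fP$ is called \emph{hyper-Reinhardt}. For $\gamma\in\T^\vg$, the map $X\mapsto(\gamma_1X_1,\dots,\gamma_\vg X_\vg)$ is an automorphism of $\fP$, and such automorphisms are called \emph{trivial}.

Two kinds of splitting produce further automorphisms. First, $\fP$ \emph{contains a polydisc as a distinguished summand} if there is a nonempty $J\subseteq\{1,\dots,\vg\}$ such that $X\in\fP$ whenever $X|_{J^c}\in\fP$ and $\|X_j\|<1$ for all $j\in J$. When this holds with $J=\{k\}$, we call $k$ a \emph{disc index}. Second, $\fP$ is a \emph{coordinate direct sum} if there is a set $J=\{1,\dots,\nu\}$, with $1\le\nu<\vg$, such that $X\in\fP$ if and only if $X|_J$ and $X|_{J^c}$ both lie in $\fP$.

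\begin{theorem}[{\cite[Theorem~1.1]{M}}]\label{t:main}
Let $\varphi$ be an automorphism of $\fP$.
\begin{enumerate}[\rm(i)]
\item\label{i:1} If $\fP$ contains no polydisc as a distinguished summand, then $\varphi$ fixes $0$.
\item\label{i:2} If $\varphi$ fixes $0$, then $\varphi_j(x)=\gamma_jx_{\pi(j)}$ for some $\gamma\in\T^\vg$ and some permutation $\pi$ of $\{1,\dots,\vg\}$.
\item\label{i:3} If $\varphi$ fixes $0$ and $\fP$ is not a coordinate direct sum, then $\varphi$ is trivial.
\end{enumerate}
\end{theorem}

The proof also describes the automorphisms when polydisc summands are present.

\begin{corollary}\label{c:main}
Every automorphism of $\fP$ has the form $\varphi_j(x)=\fm_j(x_{\pi(j)})$, where $\pi$ is a permutation and the $\fm_j$ are automorphisms of $\D$. Unless $\pi(j)$ is a disc index, $\fm_j$ is a rotation.
\end{corollary}

\subsection{Context and prior results}

\subsubsection{Bianalytic maps and circular symmetry}
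Bianalytic maps between generic free spectrahedra, and between spectraballs, are classified in \cite{AHKM,HKMV}. Those results do not cover hyper-Reinhardt spectrahedra, which were treated by McCullough and Tuovila \cite{MT} for $\vg=2$ and by McCullough \cite{M} in general. Ben Jemaa and McCullough \cite{BM} use the algebraic theory of spectraballs to handle a different Reinhardt family in two variables. We know of no proof of Theorem~\ref{t:main} for general $\vg$ other than that of \cite{M}.

\subsubsection{Comparison with the original proof}
The proof in \cite{M} computes the linear terms of $\varphi$ exactly, and controls the higher terms by Carath\'eodory interpolation for weighted shifts. It then separates the indices into cases according to how neighboring $C_j$ interact, tracks permutations through compositions of normalized automorphisms, and studies two auxiliary spectrahedra. None of these steps is needed here. Propositions~\ref{p:letters} and~\ref{p:linear} replace them, and the only features of the $C_j$ that enter are their positions and their norms.

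Several ideas are borrowed. Evaluating $\varphi$ at nilpotent boundary points and examining a null vector of the pencil comes from \cite{MT,M}. From \cite{M} we also take the unitary symmetry \eqref{e:gauge} and its combination with convexity, the use of iteration to push $\varphi(0)$ toward the boundary, and the idea of tensoring with matrix units in item~\eqref{i:3}. Conjugating a rotation by an automorphism is the device in H.~Cartan's proof of his linearity theorem for circular domains \cite[Section~2.1]{R}. No result of \cite{MT,M} is assumed.

\section{Preliminaries}

\subsection{Two standard facts}
Apart from linear algebra and elementary function theory, we use two results. The first is the power series expansion of free analytic maps \cite{KVV,HKM}; for the definition adopted above, see \cite[Proposition~1.2 and Subsection~2.4]{BM}. It says that there are unique vectors $\varphi_w=(\varphi_{1,w},\dots,\varphi_{\vg,w})\in\C^\vg$, indexed by the words $w$ in $x_1,\dots,x_\vg$, such that
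\begin{equation}\label{e:series}
 \varphi_j(X)=\sum_{N=0}^\infty\ \sum_{|w|=N}\varphi_{j,w}X^w
\end{equation}
for $X$ near $0$. The expansion then holds for every $X\in\fP$, since $z\mapsto\varphi(zX)$ is analytic on a neighborhood of $\overline{\D}$. We say $w$ \emph{occurs} in $\varphi_j$ if $\varphi_{j,w}\ne0$.

The second is \emph{Cartan's uniqueness theorem} \cite[Theorem~2.1.1]{R}: if an analytic self-map of a bounded domain in $\C^N$ fixes a point and has the identity as its derivative there, then it is the identity.

\subsection{The hyper-Reinhardt structure}
The matrix $L(X)$ is block tridiagonal, with identities on the diagonal and $C_j\otimes X_j$ in position $(j,j+1)$. Its principal submatrix on the blocks $k$ and $k+1$ has least eigenvalue $1-\|X_k\|$. Hence $\|X_k\|<1$ for $X\in\fP$, so each $\fP[n]$ is bounded. Likewise, $\delta_kT\in\fP$ if and only if $\|T\|<1$. We also have
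\begin{equation}\label{e:orth}
 A_i^*A_j=0=A_iA_j^*\qquad(i\ne j).
\end{equation}

If $W_1,\dots,W_{\vg+1}$ are $n\times n$ unitaries, then conjugating $L(X)$ by $\bigoplus_j I\otimes W_j$ shows
\begin{equation}\label{e:gauge}
 X\in\fP[n]\ \Longrightarrow\
 W\circ X:=(W_1^*X_1W_2,\dots,W_\vg^*X_\vg W_{\vg+1})\in\fP[n].
\end{equation}
Scalar $W_j$ give the trivial automorphisms. We write $R_j^\lambda$ for the one that multiplies the $j$-th coordinate by $\lambda\in\T$ and fixes the rest. If $X\in\fP$, then averaging $X$ with its image under a change of signs shows $X|_J\in\fP$ for every $J$.

\section{The First and Last Letters}
Fix an automorphism $\varphi$ of $\fP$ and let $b=\varphi(0)\in\fP[1]$. This section establishes the following two propositions.

\begin{proposition}\label{p:letters}
There is a permutation $\pi$ such that, for each $j$, the word $x_{\pi(j)}$ occurs in $\varphi_j$, and every nonempty word occurring in $\varphi_j$ begins and ends with $x_{\pi(j)}$.
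\end{proposition}

We call $\pi$ the \emph{permutation of} $\varphi$.

\begin{proposition}\label{p:linear}
If $b_j=0$, then $\varphi_j(x)=\gamma_jx_{\pi(j)}$ for some $\gamma_j\in\T$.
\end{proposition}

Item~\eqref{i:2} of Theorem~\ref{t:main} is the case of Proposition~\ref{p:linear} in which all the $b_j$ vanish.

A tuple $T$ is \emph{nilpotent} if $T^w=0$ for all sufficiently long words $w$. For such $T$ the sum in \eqref{e:series} is finite, and we use it to define $\varphi(T)$.

\begin{lemma}\label{l:boundary}
If $T$ is nilpotent and $L(T)\succeq0$, then $L(\varphi(T))\succeq0$. If in addition $L(T)$ is singular, then so is $L(\varphi(T))$.
\end{lemma}

\begin{proof}
For $0<r<1$ we have $rT\in\fP$, and $\varphi(rT)\to\varphi(T)$ as $r\to1$. This gives the first claim. If $\varphi(T)\in\fP$, then $T=\lim_{r\to1}\varphi^{-1}(\varphi(rT))=\varphi^{-1}(\varphi(T))\in\fP$, which gives the second.
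\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:letters}]
Fix $k$. Let $\ell=\varphi_{x_k}\in\C^\vg$ and $B=L(b)\succ0$. Lemma~\ref{l:boundary}, applied to the $2\times2$ tuple $\delta_kE_{1,2}$, produces a nonzero pair $(u,v)\in\C^d\oplus\C^d$ with
\begin{equation}\label{e:null}
 \begin{pmatrix}B&\Lambda(\ell)\\ \Lambda(\ell)^*&B\end{pmatrix}
 \begin{pmatrix}u\\ v\end{pmatrix}=0.
\end{equation}
Because $B$ is invertible, neither $u$ nor $v$ is $0$. Thus $\Lambda(\ell)^*u=-Bv$ and $\Lambda(\ell)v=-Bu$ are nonzero, and we may choose indices $j$ and $j'$ with
\[
 \ell_j\ne0,\quad A_j^*u\ne0,\qquad\qquad \ell_{j'}\ne0,\quad A_{j'}v\ne0.
\]

Let $w=x_{i_1}\cdots x_{i_N}$ be a nonempty word with $i_1\ne k$. On a space with orthonormal basis $e_0,\dots,e_N,e_\star$, consider the nilpotent tuple
\begin{equation}\label{e:test}
 T=\delta_kE_{0,\star}+\frac12\sum_{s=1}^N\delta_{i_s}E_{s-1,s}.
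\end{equation}
It encodes a path from $0$ to $N$ spelling $w$, together with one more edge from $0$ to $\star$ labeled $x_k$. Write $\Lambda(T)=P+Q$, where
\[
 P=A_k\otimes E_{0,\star},\qquad Q=\frac12\sum_{s=1}^NA_{i_s}\otimes E_{s-1,s}.
\]
Both $P+P^*$ and $Q+Q^*$ are selfadjoint contractions. Their product is $\frac12A_k^*A_{i_1}\otimes E_{\star,1}$, which is $0$ by \eqref{e:orth}. Their sum is therefore a contraction, so $L(T)\succeq0$.

By Lemma~\ref{l:boundary}, $L(\varphi(T))\succeq0$. Compressing to $\C^d\otimes\operatorname{span}\{e_0,e_\star,e_N\}$ gives
\begin{equation}\label{e:three}
 \begin{pmatrix}
 B&\Lambda(\ell)&2^{-N}\Lambda(\varphi_w)\\
 \Lambda(\ell)^*&B&0\\
 2^{-N}\Lambda(\varphi_w)^*&0&B
 \end{pmatrix}\succeq0.
\end{equation}
By \eqref{e:null}, the quadratic form of this matrix vanishes at $(u,v,0)$, so that vector is in its kernel. The last row reads
\[
 \sum_{i=1}^\vg\overline{\varphi_{i,w}}\,A_i^*u=0.
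\]
The vectors $A_i^*u$ are mutually orthogonal by \eqref{e:orth}, and $A_j^*u\ne0$. Hence $\varphi_{j,w}=0$.

We have shown that $x_k$ occurs in $\varphi_j$ and that every nonempty word occurring in $\varphi_j$ begins with $x_k$. In particular, different values of $k$ give different values of $j$. So $k\mapsto j$ is a permutation, and we let $\pi$ be its inverse. Since $x_k$ also occurs in $\varphi_{j'}$, it follows that $j'=j$.

Now suppose instead that $i_N\ne k$, and replace $E_{0,\star}$ by $E_{\star,N}$ in \eqref{e:test} and in $P$. Then $(P+P^*)(Q+Q^*)=\frac12A_kA_{i_N}^*\otimes E_{\star,N-1}=0$, so again $L(\varphi(T))\succeq0$. Compress to $e_\star,e_N,e_0$, in that order. The result has the same upper left $2\times2$ corner as \eqref{e:three}, and its last row is $\begin{pmatrix}0&2^{-N}\Lambda(\varphi_w)&B\end{pmatrix}$. As before, $\sum_i\varphi_{i,w}A_iv=0$. The $A_iv$ are mutually orthogonal and $A_jv\ne0$, so $\varphi_{j,w}=0$.
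\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:linear}]
Let $k=\pi(j)$ and $\lambda\in\T$. By Proposition~\ref{p:letters}, the derivative of $\varphi$ at $0\in\fP[n]$ is a map $M:X\mapsto(\mu_iX_{\pi(i)})_i$ with all $\mu_i\ne0$. Thus $R_j^\lambda M=MR_k^\lambda$. Since $b_j=0$, the rotation $R_j^\lambda$ fixes $\varphi(0)$. Consequently the automorphism
\[
 (R_k^\lambda)^{-1}\circ\varphi^{-1}\circ R_j^\lambda\circ\varphi
\]
fixes $0$ and has derivative $I$ there. Cartan's theorem on each $\fP[n]$ gives $\varphi\circ R_k^\lambda=R_j^\lambda\circ\varphi$, and so
\[
 \varphi_j(R_k^\lambda x)=\lambda\varphi_j(x)\qquad(\lambda\in\T).
\]
Comparing coefficients, every word occurring in $\varphi_j$ contains the letter $x_k$ exactly once. Such a word also begins and ends with $x_k$, so it equals $x_k$. Hence $\varphi_j(x)=\mu_jx_k$. Finally, both $x_k$ and $\varphi_j$ map $\fP[1]$ onto $\D$, so $|\mu_j|=1$.
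\end{proof}

\section{Proof of Theorem~\ref{t:main}}

\subsection{Proof of item~\eqref{i:1}}
Item~\eqref{i:1} is a consequence of the following more precise statement.

\begin{proposition}\label{p:disc}
If $\varphi$ is an automorphism with permutation $\pi$ and $\varphi_j(0)\ne0$, then $k=\pi(j)$ is a disc index.
\end{proposition}

\begin{proof}
We first construct an automorphism that moves only the $k$-th coordinate. Let $b=\varphi(0)$. By Proposition~\ref{p:letters}, $\varphi_i(z\delta_k)=b_i$ for $i\ne j$ and $z\in\D$, while $z\mapsto\varphi_j(z\delta_k)$ is nonconstant and hence open. So for each $\lambda\in\T\setminus\{1\}$ close to $1$, there is an $a\in\D$ with $\varphi(a\delta_k)=R_j^\lambda b$. Here $a\ne0$, because $\lambda b_j\ne b_j$. The automorphism
\[
 \psi=\varphi^{-1}\circ R_j^\lambda\circ\varphi
\]
satisfies $\psi(0)=a\delta_k$. Its Jacobian at $0\in\fP[1]$ tends to $I$ as $\lambda\to1$, so we may fix $\lambda$ for which the permutation of $\psi$ is the identity.

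Proposition~\ref{p:linear}, applied to $\psi$, gives $\psi_i(x)=\gamma_ix_i$ with $\gamma_i\in\T$ for every $i\ne k$. In particular, $\psi$ restricts to an automorphism of the disc $\D\delta_k$. After composing $\psi$ on both sides with trivial automorphisms, we have, with $r=|a|\in(0,1)$,
\[
 \psi_i(x)=x_i\quad(i\ne k),\qquad
 \psi(z\delta_k)=\frac{z+r}{1+rz}\,\delta_k\quad(z\in\D).
\]

The $m$-th iterate $\psi^{(m)}$ also fixes the coordinates $i\ne k$, and it sends $0$ to $r_m\delta_k$, where $r_m=\tanh(m\tanh^{-1}r)\to1$. Its permutation is the identity, so every nonempty word occurring in $\psi^{(m)}_k$ contains $x_k$. Therefore
\begin{equation}\label{e:push}
 Y\in\fP[n],\ Y_k=0\quad\Longrightarrow\quad
 Y+r_m\delta_kI=\psi^{(m)}(Y)\in\fP[n].
\end{equation}

Fix such a $Y$ and an $n\times n$ unitary $U$. Put $W_i=I$ for $i\le k$ and $W_i=U$ for $i>k$, and let $W^*=(W_i^*)_i$. Applying \eqref{e:push} to $W^*\circ Y$ and then using \eqref{e:gauge} gives
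\[
 Y+r_m\delta_kU=W\circ(W^*\circ Y+r_m\delta_kI)\in\fP[n].
\]
By the singular value decomposition, every contraction is the average of two unitaries. Convexity now gives $Y+\delta_kT\in\fP[n]$ whenever $\|T\|\le r_m$. Since $r_m\to1$, this holds whenever $\|T\|<1$, which says that $k$ is a disc index.
\end{proof}

\subsection{Proof of item~\eqref{i:3}}
The \emph{runs} of a permutation $\pi$ are the intervals obtained by cutting $\{1,\dots,\vg\}$ between $j$ and $j+1$ whenever $\pi(j+1)\ne\pi(j)+1$. Only the identity has a single run. For $X\in M_n(\C)^\vg$, use the matrix units of $M_{\vg+1}(\C)$ to define
\[
 X^\pi=\big(X_j\otimes E_{\pi(j),\pi(j)+1}\big)_{j=1}^\vg.
\]

\begin{lemma}\label{l:runs}
The tuple $X^\pi$ lies in $\fP$ if and only if $X|_J\in\fP$ for every run $J$ of $\pi$.
\end{lemma}

\begin{proof}
The matrix $L(X^\pi)$ acts on the direct sum of the spaces $H_{i,s}=\C^{d_i}\otimes\C^n\otimes e_s$. Its diagonal blocks are identities. Its other nonzero blocks are the $C_j\otimes X_j$ and their adjoints, which link $H_{j,\pi(j)}$ with $H_{j+1,\pi(j)+1}$. Two links share a summand exactly when their indices are consecutive members of one run. Hence, up to reordering the summands and adding identity blocks, $L(X^\pi)$ is the direct sum of the matrices $L(X|_J)$.
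\end{proof}

Suppose $\varphi(0)=0$ and $\varphi$ is not trivial. By item~\eqref{i:2}, after composing with a trivial automorphism we may assume $\varphi(X)=(X_{\pi(j)})_j$, where $\pi$ is not the identity. This formula defines a bijection on all tuples, and it maps $\fP$ onto $\fP$. Given any tuple $Y$, write $Y=\varphi(X)$ and note that $\varphi(X^{\mathrm{id}})=Y^\pi$. Lemma~\ref{l:runs} for the identity permutation gives the middle equivalence in
\[
 Y\in\fP\iff X\in\fP\iff X^{\mathrm{id}}\in\fP\iff Y^\pi\in\fP.
\]
By the same lemma, $Y\in\fP$ if and only if $Y|_J\in\fP$ for every run $J$ of $\pi$.

Let $K=\{1,\dots,\nu\}$ be the first run, so $\nu<\vg$. Every other run is contained in $K^c$, and $\fP$ is closed under setting coordinates to $0$. Hence $Y\in\fP$ if and only if both $Y|_K$ and $Y|_{K^c}$ are in $\fP$. Thus $\fP$ is a coordinate direct sum, and Theorem~\ref{t:main} is proved.\qed

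\subsection{Proof of Corollary~\ref{c:main}}
Let $\pi$ be the permutation of $\varphi$ and let $c=\varphi^{-1}(0)\in\fP[1]$. Suppose $c_k\ne0$, and write $k=\pi(j)$. Then $\varphi_j(0)\ne0$, since otherwise Proposition~\ref{p:linear} would give $0=\varphi_j(c)=\gamma_jc_k$. So $k$ is a disc index by Proposition~\ref{p:disc}.

Automorphisms of $\D$ map strict contractions to strict contractions, so applying one in a disc index defines an automorphism of $\fP$. It follows that
\[
 \rho_k(x)=(x_k+c_k)(1+\overline{c_k}\,x_k)^{-1},\qquad 1\le k\le\vg,
\]
defines an automorphism $\rho$ of $\fP$ with $\rho(0)=c$. Now apply item~\eqref{i:2} of Theorem~\ref{t:main} to $\varphi\circ\rho$.\qed

\end{document}
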